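# The noise threshold of neural networks with arbitrary degree correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that assortativity makes attractor neural networks more robust to noise. The prediction rests on an approximation and on one particular ansatz for the correlations. We dispense with both. For one pattern stored on *any* network, we prove that memory is lost in logarithmic time above a temperature $T_*$ set by the largest adjacency eigenvalue, and that below $T_*$ its lifetime is at least exponential in $T_*/T$. We then find the exact range of the scaling exponent of $T_*$ over all scale-free ensembles with a given power-law nearest-neighbor function. For degree exponents between 2 and 3, all assortative ensembles with the same parameters share one exponent, whereas disassortative ones can realize a whole interval. Under a mild regularity condition, the hubs of assortative networks keep the pattern for a stretched-exponential time right up to the mean-field critical temperature.

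## I. Background

How much noise an attractor neural network [1] can tolerate depends on its wiring. A broad degree distribution helps, because hubs remain ordered at temperatures at which other neurons do not [2]. De Franciscis, Johnson and Torres [3] argued that degree-degree correlations matter too. They considered one stored pattern on scale-free networks in which the mean degree of the neighbors of a degree-$k$ node varies as $k^\beta$. Replacing the adjacency matrix by an ansatz for its mean [4], they obtained a critical temperature $T_c\sim N^b$ that is enhanced by assortativity, and compared it with simulations.

This leaves two questions. One is whether an actual network, with fixed edges and stochastic neurons, has such a threshold. The other is whether the answer follows from the correlations or only from the ansatz.

Existing results on the first question either require special networks or give only one side of the transition. There are replica solutions for scale-free graphs [5], and capacity theorems for noiseless neurons on nearly regular graphs with a spectral gap [6]. For the equivalent Ising ferromagnet, the equilibrium transition is known on locally tree-like random graphs [7] and dense graph limits [8], and high-temperature fluctuations on inhomogeneous random graphs have recently been described [9]. Dynamical thresholds are known for complete and sparse random graphs [10, 11]. On arbitrary graphs, spectral conditions guarantee fast relaxation [12] or paramagnetism [13]. The general lower bound on mixing of Ding and Peres [14] does not depend on the couplings, so it does not locate a transition. As for the second question, the effect of correlations on the leading eigenvalue has been studied through lower bounds [15] and approximations [16, 17]. We are not aware of a determination of its possible scaling exponents.

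Here we answer both questions. Theorem 1 is a converse to the spectral condition of Hayes [12], for parallel dynamics, and holds on every network. Theorem 2 shows that a densely connected core remembers for an exponentially long time, whatever surrounds it. Theorem 3 gives all the exponents compatible with given correlations, and Theorem 4 combines these results for quenched scale-free networks.

## II. Preliminary considerations

### A. Neurons on a fixed network

We use the model of Ref. [3]. There are $N$ neurons $s_i=\pm1$ and one pattern $\xi$. The adjacency matrix $a$ is symmetric and nonnegative, and multiple edges and loops are allowed. The mean degree is $\langle k\rangle$, where angles denote averages over nodes. Put
$$x_i=\xi_is_i,\qquad W=\frac{a}{\langle k\rangle T},\qquad \phi_i(x)=\sum_jW_{ij}x_j .$$
At each step all neurons are updated independently, with $x_i\to\pm1$ with probability $\frac12(1\pm\tanh\phi_i)$. Let $P$ be the transition operator. We measure memory by
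$$m_i(t)=\mathbb E[\xi_is_i(t)\mid s(0)=\xi].$$

Updating two copies with the same random numbers preserves their coordinatewise order. Hence $P^tx_i$ is an increasing function of the initial state. It is also odd, so for every initial state
$$|P^tx_i|\le m_i(t),\qquad\text{and}\qquad 0\le m_i(t+1)\le m_i(t).\tag{1}$$

The chain is reversible with respect to $\pi(x)\propto\prod_i\cosh\phi_i(x)$ [18]. Two consecutive states of the stationary chain have the law
$$\pi(x)P(x,y)\propto\exp(x\cdot Wy).\tag{2}$$
This is an Ising ferromagnet on two layers of $N$ spins. We need two classical facts about ferromagnets with pair couplings.

- **Griffiths [19].** In zero field, pair correlations are nonnegative and nondecreasing in every coupling.
- **GHS [20].** In nonnegative fields, all second derivatives of a magnetization with respect to the fields are nonpositive.

For a symmetric nonnegative matrix $M$, the largest eigenvalue $\lambda(M)$ equals the operator norm $\|M\|$. If $Mu\le cu$ for a positive vector $u$, then $\lambda(M)\le c$.

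### B. Scale-free ensembles

An *ensemble* is a symmetric matrix $\epsilon\ge0$ with row sums $k_i$. A network is drawn from it by taking the $a_{ij}$, $i\le j$, to be independent Poisson variables with means $\epsilon_{ij}$. Linearizing the mean-field equations gives the critical temperature $\lambda(\epsilon)/\langle k\rangle$.

We write $\lesssim$ and $\asymp$ for bounds up to constants independent of $N$. The expected degrees satisfy $1\le k_i\le K$, where $K\asymp N^\omega$ and $0<\omega\le1/(\gamma-1)$. The structural cutoff of Ref. [3] is $\omega=1/2$. The number of degrees in $(\ell/2,\ell]$ is $\asymp N\ell^{1-\gamma}$ for all $\ell$ between some constant and $K$. We take $\gamma>2$ and set
$$g=3-\gamma .$$

### C. Degree correlations

The mean neighbor degree of node $i$ is $\kappa_i=k_i^{-1}\sum_j\epsilon_{ij}k_j$. Reference [3] prescribes it to be
$$\langle k\rangle+\frac{\langle k^2\rangle-\langle k\rangle^2}{\langle k^{\beta+1}\rangle}\,k_i^\beta .$$
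We take $-1\le\beta\le1$ and omit the borderline values $\gamma=3$, $\beta=\gamma-3$ and $\beta=\gamma-2$, where logarithms appear. The prescribed function is then of the order of
$$\kappa(k)=1+\Lambda k^\beta,\qquad 
\Lambda=\begin{cases}K^g,&\gamma<3,\ \beta<\gamma-2,\\ K^{1-\beta},&\gamma<3,\ \beta>\gamma-2,\\ 1,&\gamma>3.\end{cases}\tag{3}$$
An ensemble has *type* $(\gamma,\beta)$ if $\kappa_i\asymp\kappa(k_i)$ uniformly in $i$.

It is argued in Ref. [3] that the $k_i$ and $\kappa_i$ determine $\epsilon$. They do not. If a vector $u$ is orthogonal to both $(1,\dots,1)$ and $(k_1,\dots,k_N)$, adding a multiple of $uu^{\mathsf T}$ to $\epsilon$ changes neither. We shall see that this freedom can change the exponent $b$.

## III. Analysis and results

### A. Beyond mean field

The key step is a lower bound on local energies. Equation (6) below runs in the opposite direction to Simon's inequality [21]. Its proof uses the familiar consequence of GHS that a susceptibility is at most the magnetization divided by the field.

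**Lemma 1.** *Consider a ferromagnet with weight $\exp\sum_{i<j}G_{ij}s_is_j$, where $G$ is symmetric and nonnegative with zero diagonal. Let $\psi_i=\sum_jG_{ij}s_j$ and $e_i=\mathbb E[s_i\psi_i]\ge0$. Then, for every real vector $w$ and every $i$,*
$$w\cdot Gw\le\sum_i(1+e_i)w_i^2,\tag{4}$$
$$\mathbb E\tanh^2\psi_i\ge1-\exp(-e_i/2).\tag{5}$$

*Proof.* Fix $i$. Let $\mathbb E_u$ refer to the system in which spin $i$ is removed and $u\psi_i$ is added to the exponent. Thus $\mathbb E_1$ is the original expectation conditioned on $s_i=1$.

For $j\ne i$, the function $u\mapsto\mathbb E_us_j$ vanishes at $0$ and is concave on $u\ge0$, by GHS. Its derivative at $1$ is therefore at most its value there:
$$\mathbb E_1[\psi_is_j]-\mathbb E_1\psi_i\,\mathbb E_1s_j\le\mathbb E_1s_j .$$
Write $C_{ij}=\mathbb E[s_is_j]$. By spin-flip symmetry the last inequality reads
$$\sum_lG_{il}C_{lj}\le(1+e_i)C_{ij}.\tag{6}$$
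This also holds for $j=i$, when the left side equals $e_i$.

Summing over $j$ gives $(Gc)_i\le(1+e_i)c_i$, where $c_i=\sum_jC_{ij}\ge1$. Since $2w_iw_j\le(c_j/c_i)w_i^2+(c_i/c_j)w_j^2$, we have $w\cdot Gw\le\sum_iw_i^2(Gc)_i/c_i$. This proves (4).

Next let $f(u)=\mathbb E_0e^{u\psi_i}=\mathbb E_0\cosh(u\psi_i)$. The function $(\ln f)'(u)=\mathbb E_u\psi_i$ is concave on $[0,1]$, and its values at the endpoints are $0$ and $e_i$. Hence $\ln f(1)\ge e_i/2$. Summing over $s_i$ weights the other spins by $\cosh\psi_i$, so $\mathbb E[1/\cosh\psi_i]=1/f(1)$. Now (5) follows from $\tanh^2\ge1-1/\cosh$. ∎

We apply the lemma to the two-layer system (2). The two copies of neuron $i$ have the same $e_i$. Using the same vector $w$ on both layers gives
$$w\cdot Ww\le\sum_i(1+e_i)w_i^2 .\tag{7}$$

Let $v\ge0$ be a unit eigenvector of $a$ with eigenvalue $\lambda=\lambda(a)$, and define
$$T_*=\frac{\lambda}{\langle k\rangle},\qquad \theta=\frac{T_*}{T},\qquad Q=\max_i\sum_ja_{ij}^2,\qquad \mu(t)=\sum_iv_i^2\,m_i(t).$$
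For a simple graph, $Q$ is the maximum degree. The overlap $\mu$ plays the role of the degree-weighted overlaps $\mu_\alpha=\langle k^\alpha m\rangle/\langle k^\alpha\rangle$ of Ref. [3], and it equals $\mu_2$ when $v_i\propto k_i$.

**Theorem 1.** *The following hold on every network, for all $t\ge1$.*

*(a) If $T>T_*$, then $m_i(t)\le\sqrt N\,\theta^t$ for all $i$.*

*(b) If $T<T_*$, then*
$$\mu(t)\ge\frac14\Big(1-\frac1\theta\Big)\sqrt q\,(1-r)^{(t-1)/2},\tag{8}$$
*where*
$$q=1-e^{-(\theta-1)/4},\qquad r=\min\Big\{e^{-(\theta-1)/4},\ \frac{\theta^2Q}{q\lambda^2}\Big\}.$$

*Proof.* Part (a) is the standard contraction argument [12]. Couple the chains started at $\xi$ and $-\xi$ monotonically. Since $\tanh$ is 1-Lipschitz, $m(t+1)\le Wm(t)$ entrywise. Hence $\|m(t)\|\le\theta^t\sqrt N$.

For (b), we first locate the neurons with large local energy. Let $R=\{i:e_i\ge(\theta-1)/2\}$, and let $w$ equal $v$ outside $R$ and $0$ on $R$. By (7), $w\cdot Ww\le(\theta+1)/2$. Therefore
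$$\theta=v\cdot Wv\le w\cdot Ww+2\sum_{i\in R}v_i(Wv)_i\le\frac{\theta+1}2+2\theta\sum_{i\in R}v_i^2 .$$
It follows that $\sum_{i\in R}v_i^2\ge\frac14(1-1/\theta)$.

Now fix $i\in R$ and put $U_t=\mathbb E_\pi[(P^tx_i)^2]$. By (1), $m_i(t)^2\ge U_t$. We have $U_0=1$, and $U_1=\mathbb E_\pi\tanh^2\phi_i\ge q$ by (5).

Since $P$ is self-adjoint, the Cauchy–Schwarz inequality gives $U_t^2\le U_{t-1}U_{t+1}$. Consequently $U_2/U_1\ge q$ and $U_t\ge U_1(U_2/U_1)^{t-1}$.

There is a second bound on the same ratio. Given $x(0)$, the spins $x_j(1)$ are independent, and a 1-Lipschitz function cannot increase a variance. Thus
$$U_1-U_2=\mathbb E_\pi\operatorname{Var}\big[\tanh\phi_i(x(1))\mid x(0)\big]\le\sum_jW_{ij}^2\le\frac{\theta^2Q}{\lambda^2}.$$
Together the two bounds give $U_2/U_1\ge1-r$. So $m_i(t)\ge\sqrt q\,(1-r)^{(t-1)/2}$ for all $i\in R$, and summing with weights $v_i^2$ proves (8). ∎

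The two terms in $r$ have different consequences. The first shows that, on every network, the lifetime is at least exponential in $T_*/T$. The second shows that at any fixed $T/T_*<1$ the overlap stays bounded away from zero for a time of order $\lambda^2/Q$. Whenever $\lambda^2/Q\gg\ln N$, the behavior thus changes precisely at $T_*$. No randomness or spectral gap is required.

For two neurons joined by $k$ synapses, $\lambda^2=Q$ and $m_i(t)=(\tanh\theta)^t$. This example shows that exponential growth in $\theta$ is the best possible general bound, and that a sharp transition needs some condition on $Q$.

### B. Memory held by a core

When a group of neurons is evenly and strongly interconnected, the lifetime is exponential in its size as soon as $T$ falls below the group's own threshold. We write $a_H$ for the restriction of $a$ to a set $H$.

**Theorem 2.** *For every $L\ge1$ and $\delta\in(0,1)$ there are $c,\zeta,n_0>0$ with the following property. Let $H$ be a set of $n\ge n_0$ neurons in any network. Suppose a nonzero symmetric matrix $B$ on $H$ satisfies*
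$$0\le B_{ij}\le L\lambda(B)/n,\qquad\|a_H-B\|\le\zeta\lambda(B).$$
*If $T\le(1-\delta)\lambda(B)/\langle k\rangle$, then $n^{-1}\sum_{i\in H}m_i(t)\ge c$ for all $t\le e^{cn}$.*

The proof uses the weighted form of Szemerédi's regularity lemma [22], which we state first. For each $\nu>0$ there is an $M$ such that the index set of any large symmetric $n\times n$ matrix $D$ with entries in $[0,1]$ can be split into at most $M$ parts, of sizes differing by at most one, as follows. Apart from exceptional pairs of parts covering at most $\nu n^2$ entries, each pair $(S,S')$ has a number $d\in[0,1]$ for which
$$\big|x_S\cdot Dy_{S'}-d\,|S||S'|\,XY\big|\le\nu|S||S'|\tag{9}$$
for all sign vectors $x,y$. Here $X$ and $Y$ are the averages of $x$ on $S$ and of $y$ on $S'$.

*Proof of Theorem 2.* Put $V=a_H/\lambda(B)$ and $D=nB/(L\lambda(B))$. Then $W_H\ge(1+\delta)V$ entrywise, and $\|nV/L-D\|\le\zeta n/L$. Let $\nu=\delta/(64L^3)$, take the corresponding $M$, and set $\zeta=\nu/(2M)$.

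*The weakened core is ordered.* Let $\mathbb E'$ refer to the two-layer ferromagnet on $H$ alone, with couplings $(1+\delta/2)V$ and local energies $e_i'$. Let $w\ge0$ be a unit leading eigenvector of $B$. The eigenvalue equation gives $w_i\le L/\sqrt n$. By (7),
$$\sum_iw_i^2e_i'\ge(1+\delta/2)(1-\zeta)-1\ge\delta/4 .$$
Hence $(1+\delta/2)\,\mathbb E'[x\cdot Vy]=\sum_ie_i'\ge\delta n/(4L^2)$, which implies $\mathbb E'[x\cdot Dy]\ge8\nu n^2$.

The exceptional pairs contribute at most $\nu n^2$ to this sum. So some pair obeying (9) has $\mathbb E'[x_S\cdot Dy_{S'}]\ge7\nu|S||S'|$. Define $Z=(n/L)\,x_S\cdot Vy_{S'}$. Since $|S|,|S'|\ge n/(2M)$, our choice of $\zeta$ gives
$$|Z-x_S\cdot Dy_{S'}|\le\nu|S||S'|,\qquad \mathbb E'Z\ge6\nu|S||S'| .$$

*The order persists in the full network.* Subtract $hZ$, with $h=\delta L/(2n)$, from the exponent in (2), and call the resulting expectation $\mathbb E''$. This system is still a ferromagnet, and its couplings dominate those of $\mathbb E'$. The inequalities of Jensen and Griffiths give
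$$\mathbb E\,e^{-hZ}=\frac1{\mathbb E''e^{hZ}}\le e^{-h\mathbb E''Z}\le e^{-6h\nu|S||S'|}.$$
By Markov's inequality, $Z>3\nu|S||S'|$ except with probability at most $e^{-c_1n}$, where $c_1=3\nu\delta L/(8M^2)$. On this event, (9) yields $XY>\nu$.

*The sign rarely changes.* Run the stationary chain, and let $X_t,Y_t$ be the averages of $x(t)$ on $S,S'$. Both $(x(t),x(t+1))$ and $(x(t+2),x(t+1))$ have law (2). Take $t\ge2$ even. Except with probability $te^{-c_1n}$, the numbers $X_0,Y_1,X_2,\dots,X_t$ have the same sign and $|X_t|>\nu$. By (1),
$$\frac1{|S|}\sum_{i\in S}m_i(t)\ge\mathbb E_\pi[\operatorname{sgn}(X_0)X_t]\ge\nu-2te^{-c_1n}.$$
The theorem follows because $|S|\ge n/(2M)$ and each $m_i(t)$ is nonnegative and nonincreasing. ∎

### C. Bounding and generating correlated networks

We now ask which values of $z$ can occur in $\lambda(\epsilon)=K^{z+o(1)}$.

**Theorem 3.** *For ensembles of type $(\gamma,\beta)$, every limit point of $\ln\lambda(\epsilon)/\ln K$ lies in the set below.*

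| Degrees | Correlations | Possible $z$ |
|---|---|---|
| $2<\gamma<3$ | $\beta<0$ | $\big[\max\{g/2,\ g+\beta\},\ \ g/(1-\beta)\big]$ |
| $2<\gamma<3$ | $\beta\ge0$ | $\min\{g+\beta,\ 1\}$ |
| $\gamma>3$ | $\beta\le0$ | $0$ |
| $\gamma>3$ | $0<\beta<\gamma-3$ | $\big[\max\{0,\ \beta+g(1-\beta)/2\},\ \ \beta\big]$ |
| $\gamma>3$ | $\beta>\gamma-3$ | $\beta$ |

*Every listed value is attained. Each interval is covered by ensembles that have exactly the same $k_i$ and $\kappa_i$ at every node.*

*Proof. Upper bounds.* The test vector $u_i=k_i$ gives $\lambda(\epsilon)\le\max_i\kappa_i$. By (3), this settles the last four rows.

For the first row, let $\ell_*=K^{g/(1-\beta)}$, so that $\kappa(\ell_*)\asymp\ell_*$. Take $u_i=k_i+\ell_*$, for which $(\epsilon u)_i=k_i(\kappa_i+\ell_*)$. If $k_i\ge\ell_*$, then $\kappa_i\lesssim\ell_*$. If $k_i\le\ell_*$, then $k_i\kappa_i\lesssim\ell_*^2$, because $\beta\ge-1$. In both cases $(\epsilon u)_i\lesssim\ell_*u_i$, so $\lambda(\epsilon)\lesssim\ell_*$.

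*Lower bounds.* Applying $\epsilon$ to the constant vector gives $\lambda(\epsilon)^2\ge\langle k^2\rangle$. This is $\gtrsim K^g$ for $\gamma<3$, and at least $1$ always. For $\gamma<3$, the nodes with $k_i>K/2$ carry a fixed share of $\sum_ik_i^2$. Hence
$$\lambda(\epsilon)\ge\frac{\sum_ik_i^2\kappa_i}{\sum_ik_i^2}\gtrsim\kappa(K).$$
This settles the first three rows.

In the last row, $k\cdot\epsilon k=\sum_ik_i^2\kappa_i\asymp NK^{g+\beta}$ with $g+\beta>0$. For a small constant $\eta$, the nodes with $k_i\le\eta K$ contribute at most a quarter of this sum. Let $u$ be the vector $k$ with those entries set to zero. Then $u\cdot\epsilon u\ge\frac12k\cdot\epsilon k$ and $\|u\|^2\lesssim NK^g$, so $\lambda(\epsilon)\gtrsim K^\beta$.

In the fourth row, let $u$ be the indicator of $\{k_i>K/2\}$, and let $u'$ be the vector $k$ restricted to $\{k_j>\eta K^\beta\}$. For small $\eta$, neighbors outside the latter set supply at most half of $k_i\kappa_i$ for each $i$ in the former. Hence
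$$u\cdot\epsilon u'\gtrsim NK^{g-1+\beta},\qquad\|u\|^2\asymp NK^{g-2},\qquad\|u'\|^2\lesssim NK^{\beta g}.$$
This gives $\lambda(\epsilon)\gtrsim K^{\beta+g(1-\beta)/2}$.

*A family of ensembles.* Group the nodes into degree classes $(\ell/2,\ell]$, with $\ell=K,K/2,\dots$. Stop at a constant so large that the remaining nodes carry at least two thirds of the total degree, and call those nodes class $1$. Class $\ell$ has total degree $Nd_\ell$, with $d_\ell\asymp\ell^{g-1}$.

Any symmetric table $F\ge0$ with row sums $d_\ell$ defines an ensemble by
$$\epsilon_{ij}=\frac{k_ik_j\,F(\ell,\ell')}{N\,d_\ell\,d_{\ell'}}\qquad(i\text{ in class }\ell,\ j\text{ in class }\ell').$$
Let $\bar\ell\asymp\ell$ be the degree-weighted mean degree of class $\ell$. For $i$ in that class,
$$\kappa_i=d_\ell^{-1}\sum_{\ell'}F(\ell,\ell')\,\bar\ell' .$$
Each block of $\epsilon$ has rank at most one, and norm
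$$\asymp F(\ell,\ell')\,(\ell\ell')^{1-g/2}.\tag{10}$$
There are $O(\ln K)$ classes, so the largest of these norms determines $z$.

Below, $s$ is a small constant. To *complete through class 1* means to choose $F(\ell,1)$ for $\ell>1$, and then $F(1,1)$, so that the row sums are correct. If the entries already specified fill at most half of each row, this gives $F(\ell,1)\asymp d_\ell$ for all $\ell$. These blocks have norms $\asymp\ell^{g/2}$, and class 1 has $\kappa_i\asymp\sum_\ell\ell^g\asymp1+K^g$.

**(i)** For $\gamma<3$ and $\beta<\gamma-2$, set $F(\ell,K)=s\ell^{g-1}\kappa(\ell)/K$ for $\ell>1$, and complete through class 1. This is possible because $\kappa(\ell)\lesssim K$ and $\sum_\ell\ell^{g-1}\kappa(\ell)\asymp K^g$. Classes $\ell<K$ have $\kappa_i\asymp\kappa(\ell)$. Class $K$ has $\kappa_i\asymp1+K^{-g}\sum_\ell\ell^g\kappa(\ell)\asymp\kappa(K)$. By (10), the block $(\ell,K)$ has norm $\asymp\kappa(\ell)(\ell/K)^{g/2}$. Hence $z=\max\{g/2,g+\beta\}$.

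**(ii)** For $\gamma<3$ and $\beta>\gamma-2$, use the same formula for $F(\ell,K)$ for all $\ell<K$, including $\ell=1$, and put the rest of each row on the diagonal. Since $\ell\lesssim\kappa(\ell)\lesssim K$, this ensemble has the required type.

**(iii)** For $\gamma>3$, setting $F(\ell,\ell)=s\ell^{g-2}\kappa(\ell)$ for $\ell>1$ and completing through class 1 gives the required type. So the third and fifth rows are attained.

**(iv)** For $0<\beta<\gamma-3$, let $f(\ell)$ be the class containing the degree $\ell^\beta$. Set $F(\ell,f(\ell))=s\ell^{g-1}$ whenever $f(\ell)>1$, and complete through class 1. Class $\ell$ receives from the classes in $f^{-1}(\ell)$ a total weight $\lesssim s\ell^{(g-1)/\beta}\le s\ell^{g-1}$, so completion is possible. That weight adds $\lesssim\ell^{\,g/\beta-g+1}$ to $\kappa_i$. This is at most $\ell^\beta$, because $(1-\beta)(g+\beta)\le0$. The type is therefore correct. By (10), the block $(\ell,f(\ell))$ has norm $\asymp\ell^{\beta+g(1-\beta)/2}$, which gives the lower endpoint of the fourth row.

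*Covering the intervals.* Start from (i) with $\beta<0$ and $\ell_*\asymp K^{g/(1-\beta)}$, or from (iv) with $\beta<1$ and $\ell_*=f(K)$. In both cases $1\ll\ell_*\ll K$. Let $u$ be supported on the classes $1,\ell_*,K$, with
$$u_{\ell_*}=1,\qquad\sum_\ell u_\ell=0,\qquad\sum_\ell\bar\ell\,u_\ell=0 .$$
Then $-u_K\asymp\ell_*/K$ and $-u_1\asymp1$. Replacing $F$ by $F+\tau uu^{\mathsf T}$, with $\tau\ge0$, leaves every $k_i$ and $\kappa_i$ unchanged. Only the entries $(\ell_*,K)$ and $(\ell_*,1)$ and their transposes decrease.

In case (i), these entries stay nonnegative up to $\tau\asymp\ell_*^{\,g-1}$, at which point the block $(\ell_*,\ell_*)$ has norm $\gtrsim\ell_*$. In case (iv), they stay nonnegative up to $\tau\asymp K^g/\ell_*$, at which point the block $(K,K)$ has norm $\gtrsim\ell_*$. The upper endpoint is thus attained in both cases. Continuity of $\lambda$ in $\tau$ gives every intermediate exponent. ∎

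### D. Assortativity and dynamics

We can now describe the stochastic dynamics on a network drawn from any of these ensembles.

**Theorem 4.** *Draw a network from an ensemble of type $(\gamma,\beta)$ with $\lambda(\epsilon)=K^{z+o(1)}$, and fix $\delta\in(0,1)$. The following hold with probability tending to one.*

*(a) $T_*=N^{b+o(1)}$, where*
$$b=\omega\max\{z,\tfrac12\}.$$
*At $T=N^{b+\delta}$, all $m_i(t)$ are $o(1)$ after a bounded number of steps. At $T=N^{b-\delta}$, we have $\mu(t)\ge1/5$ for all $t\le\exp(N^{\delta/2})$.*

*(b) If $z>1/2$, then $T_*=(1+o(1))\lambda(\epsilon)/\langle k\rangle$. At $T\ge(1+\delta)\lambda(\epsilon)/\langle k\rangle$, the pattern is lost in $O(\ln N)$ steps.*

*(c) Let $\beta>\max\{0,\gamma-3\}$ and $\omega<1/(\gamma-1)$. Assume that, for each fixed $\eta>0$,*
$$\epsilon_{ij}\lesssim\frac{\lambda(\epsilon)}{NK^{1-\gamma}}\qquad\text{whenever }k_i,k_j>\eta K.\tag{11}$$
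*Then there are $\eta,c>0$ such that, at any $T\le(1-\delta)\lambda(\epsilon)/\langle k\rangle$, the neurons with $k_i>\eta K$ have mean overlap at least $c$ for $\exp(cNK^{1-\gamma})$ steps.*

Condition (11) excludes small groups of hubs that are wired far more tightly than the rest. It holds whenever $\epsilon_{ij}$ varies by a bounded factor within each pair of degree classes, as it does in all the constructions above.

*Proof.* Let $I_{ij}$ be the symmetric matrix with ones at $(i,j)$ and $(j,i)$ and zeros elsewhere. For $|s|\le1$, in the semidefinite order,
$$\ln\mathbb E\,e^{s(a_{ij}-\epsilon_{ij})I_{ij}}=\epsilon_{ij}\big(e^{sI_{ij}}-1-sI_{ij}\big)\preceq s^2\epsilon_{ij}I_{ij}^2 .$$
The right sides sum to $s^2\operatorname{diag}(k_i)$. For independent symmetric random matrices $X_l$ and $s>0$, Tropp's inequality [23, Theorem 3.6] states that
$$\Pr\Big[\lambda_{\max}\Big(\sum_lX_l\Big)\ge y\Big]\le e^{-sy}\operatorname{tr}\exp\sum_l\ln\mathbb E\,e^{sX_l}.$$
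Taking $y=3\sqrt{K\ln N}$ and $s=y/(2K)$, for both signs of $a-\epsilon$, we obtain with probability tending to one
$$\|a-\epsilon\|\le3\sqrt{K\ln N}.\tag{12}$$
The same argument applies to a principal submatrix, with $K$ replaced by any bound on its expected row sums that exceeds $3\ln N$.

The entries of $a$ are integers, so $\lambda(a)^2\ge\max_i\sum_ja_{ij}\gtrsim K$. With (12), this shows that $\lambda(a)$ equals $\max\{\lambda(\epsilon),\sqrt K\}$ up to a factor $O(\sqrt{\ln N})$. The realized mean degree is $(1+o(1))\langle k\rangle\asymp1$. Parts (a) and (b) now follow from (12) and Theorem 1.

For (c), let $H=\{i:k_i>\eta K\}$, with complement $H^c$. The proof of Theorem 3 showed that $\lambda(\epsilon)\asymp\kappa(K)$ in this range. The Schur test with the vector $k$ gives
$$\|\epsilon_{H^cH^c}\|\le\max_{H^c}\kappa_i,\qquad\|\epsilon_{H^cH}\|^2\le\max_{H^c}\kappa_i\,\max_H\kappa_i .$$
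Since $\max_{H^c}\kappa_i\lesssim1+\eta^\beta\kappa(K)$, we can fix $\eta$ so that $\lambda(\epsilon_H)\ge(1-\delta/2)\lambda(\epsilon)$ for large $N$.

Now $|H|\asymp NK^{1-\gamma}\to\infty$. By (11), the row sums of $\epsilon_H$ are $\lesssim\lambda(\epsilon)$. Hence $\|a_H-\epsilon_H\|\lesssim\sqrt{\lambda(\epsilon)\ln N}=o(\lambda(\epsilon))$. Theorem 2 applies with $B=\epsilon_H$ and with $\delta/3$ in place of $\delta$. ∎

In the setting of (c), the hubs carry a fixed share of $\sum_ik_i^\alpha$ for every $\alpha>\gamma-1$. Those overlaps $\mu_\alpha$ therefore stay bounded away from zero for the same stretched-exponential time. If also $z>1/2$, the lifetime jumps from logarithmic to stretched-exponential exactly at the mean-field temperature.

We can now compare with Ref. [3], taking $2<\gamma<3$ and $\omega=1/2$.

*Assortative networks.* For $\beta\ge0$, Theorem 4 gives
$$b=\tfrac12\max\big\{\tfrac12,\ \min\{3-\gamma+\beta,\ 1\}\big\}.$$
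When $3-\gamma+\beta\ge1/2$, this proves the scaling laws of their regions III and IV, including $T_c\sim\sqrt N$, for the actual dynamics and for every ensemble of the given type. Moreover, every assortative ensemble has $z>g$, and every disassortative one has $z<g$.

*Disassortative networks.* Here the correlations need not determine the exponent. For $\gamma=2.2$ and $\beta=-0.3$, ensembles with identical $k_i$ and $\kappa_i$ realize every $b$ in $[1/4,\,4/13]$.

*Limits of the ansatz.* In their region I, where $-1<\beta<\gamma-3$, the cubic equation of Ref. [3] gives $T_c\gtrsim K^g$. This exceeds the bound $K^{g/(1-\beta)}$ obeyed by the mean-field temperature of every ensemble. The reason is visible in the ansatz, which can be written as
$$N\epsilon_{ij}=k_i+k_j-\langle k\rangle+\frac{\sigma_2}{\sigma_{\beta+2}}\,\frac{(k_i^{\beta+1}-\langle k^{\beta+1}\rangle)(k_j^{\beta+1}-\langle k^{\beta+1}\rangle)}{\langle k^{\beta+1}\rangle},$$
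with $\sigma_{n+1}=\langle k^{n+1}\rangle-\langle k\rangle\langle k^n\rangle$. For $-1<\beta<0$, the ratio $\sigma_2/\sigma_{\beta+2}$ diverges with $K$. Entries joining a sufficiently small fixed degree to a sufficiently large one then become negative.

## IV. Discussion

Up to logarithmic factors, the largest adjacency eigenvalue fixes the noise level at which a stored pattern becomes long-lived, on every network. Degree correlations constrain this eigenvalue to exactly the extent described by Theorem 3. For $2<\gamma<3$, the advantage of assortativity proposed in Ref. [3] is thus a consequence of the correlations themselves. For disassortative networks, the exponent can depend on wiring that the nearest-neighbor function does not record.

The floor $\sqrt K$ in Theorem 4 is absent from mean-field theory. It arises because a single hub and its neighbors can sustain one another. The corresponding eigenvalue formula for uncorrelated graphs is due to Chung, Lu and Vu [24], and a similar mechanism is known for epidemics [25]. When $z<1/2$, $T_*$ should therefore be read as a threshold for retention, which need not involve long-range order. The collective memory of Theorem 4(c) holds below the mean-field temperature in either case.

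Our results concern one pattern, parallel updating and retention from the stored state. Several patterns introduce couplings of both signs, to which the correlation inequalities do not apply. It also remains open whether, on an arbitrary network just below $T_*$, the lifetime is exponential in $\lambda^2/Q$. Theorem 1 gives a linear bound there, and Theorem 2 gives an exponential one when a suitable core is present.
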